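\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.35cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbZ{\mathbb{Z}}
\def\bbC{\mathbb{C}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\dd{\mathrm{d}}
\def\ad{\mathrm{ad}}
\def\cyc{\mathrm{cyc}}
\def\GL{\mathrm{GL}}
\def\HH{\mathrm{HH}}
\def\HC{\mathrm{HC}}
\def\Map{\mathrm{Map}}
\def\RHom{\mathrm{RHom}}
\def\DDer{\mathbb{D}\mathrm{er}}
\def\sk{\vspace{2mm}}

\title{Wilson actions and superpotentials for circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

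\begin{document}
\maketitle

\begin{abstract}
\noindent The dg-algebra of chains on the based loop space of any principal circle bundle over a closed oriented manifold of dimension $\geq 2$ is shown to be quasi-isomorphic to the Ginzburg dg-algebra of a finite graded quiver with a polynomial potential. For aspherical bundles this proves Davison's conjecture that the fundamental group algebra is a superpotential algebra, with no restriction on the dimension or the Euler class. For $3$-manifolds the potential is obtained from the Wilson action of lattice Yang-Mills theory on the base surface. The same formula covers the Seifert manifolds over an oriented base whose exceptional fibers are of type $(\alpha,\pm1)$.
\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
The fundamental group algebra $\bbK\pi_1(M)$ of a closed oriented aspherical $d$-manifold is a Calabi-Yau algebra of dimension $d$ \cite{Gin}. Many Calabi-Yau algebras are \emph{superpotential algebras}, which means that a single cyclic polynomial determines their relations and all higher syzygies. This is the case for graded Calabi-Yau algebras of dimension $3$ \cite{Boc} and for complete Calabi-Yau algebras of any dimension \cite{VdB}. In dimension $3$, such a presentation exhibits the moduli stacks of representations of all ranks as global critical loci, which is the most convenient setting for Donaldson-Thomas theory.
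\sk

Group algebras are not covered by these results. Ginzburg conjectured that those of aspherical $3$-manifolds nevertheless come from potentials \cite[Conjecture 6.2.1]{Gin}. Davison disproved this by showing that a superpotential presentation requires a non-scalar central unit in $\bbK\pi_1(M)$, which excludes all hyperbolic manifolds \cite{Dav}. The fiber of a principal circle bundle supplies such a unit, and Davison conjectured that aspherical circle bundles do admit superpotential presentations \cite[Conjecture 7.1.1]{Dav}. He constructed them for the product of a surface and a circle. Mistry later treated mapping tori of finite order surface automorphisms by means of brane tilings \cite{Mis}. Both of these constructions concern $3$-manifolds of Euler number zero.
\sk

The purpose of this paper is to prove the conjecture for all principal circle bundles. Our starting point is the work of Benini, Fern\'andez and Schenkel \cite{BFS}, who study $2$-dimensional lattice Yang-Mills theory through an explicit model for the derived critical locus of the Wilson action \cite{Wil}. Their model has one antifield for each edge and one for each vertex, and its differential expresses that the holonomy around the faces is covariantly constant. On rectangles in $\bbZ^2$ they show that the result is independent of the size of the lattice. We read their formulas as the definition of a \emph{noncommutative} dg-algebra and place them on a closed surface. A covariantly constant holonomy is then a central element, and it plays the role of the fiber of a circle bundle. In the continuum, the relation between Yang-Mills connections and a central extension of the surface group is due to Atiyah and Bott \cite{AB}. What the lattice model adds is a finite potential and control over the derived structure: The antifields are the cells of the dual lattice, so they are governed by Poincar\'e duality. In this form the argument extends to all dimensions.
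\sk

The paper is organized as follows. Section \ref{sec:prelim} sets up the tools. These are the dg-algebra $\CC(X)$ of chains on the based loop space of a space $X$, Keller's description of Ginzburg dg-algebras as deformed Calabi-Yau completions \cite{Kel}, and an open book decomposition of a circle bundle $M$ whose page $P$ is the part of the base where a generic section trivializes the bundle. In Section \ref{sec:holonomy} we show that $\CC(M)$ is obtained from $\CC(P)$ by imposing, in the derived sense, that the holonomies around the boundary of $P$ extend to a covariantly constant element, see Proposition \ref{prop:gluing}.
\sk

In Section \ref{sec:surface} we treat $3$-manifolds. Theorem \ref{theo:surface} identifies $\CC(M)$ with the noncommutative derived critical locus of the Wilson action
\[
W\,=\,\sum_{j} \frac{1}{n_j}\,q_j^{n_j}\quad,
\]
where the $q_j$ are the boundary words of the faces of a lattice and the $n_j$ are non-zero integers. The weights $n_j=\pm1$ give all principal circle bundles. General weights give all Seifert manifolds over an oriented base whose invariants $(\alpha,\beta)$ satisfy $\beta\equiv\pm1 \bmod \alpha$. As a consequence, the derived stacks of local systems on these manifolds are global derived critical loci, see Corollary \ref{cor:stack}.
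\sk

Our main result is Theorem \ref{theo:main} in Section \ref{sec:general}. It states that, for every principal circle bundle $M$ of dimension $d\geq3$ over a closed oriented manifold, $\CC(M)$ is quasi-isomorphic to a Ginzburg dg-algebra with finitely many free generators and a polynomial potential. Neither a completion nor a localization is needed, and $M$ does not have to be aspherical. The theorem may be viewed as a topological counterpart of the result of Kinjo and Masuda \cite{KM} that torsors under the canonical bundle of a smooth variety give deformed Calabi-Yau completions. Corollary \ref{cor:sharp} shows that the conjecture would be false for circle bundles whose fibers cannot be coherently oriented. In \cite{Mis} the $3$-dimensional problem is posed more broadly for Seifert fibrations. We do not settle that version for exceptional fibers with $\beta\not\equiv\pm1\bmod\alpha$, see Remark \ref{rem:seifert}.


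\section{\label{sec:prelim}Preliminaries}

\subsection{\label{subsec:spaces}Dg-algebras associated with spaces}
Throughout, $\bbK$ is a field of characteristic $0$ and homology has coefficients in $\bbK$ unless indicated otherwise. Gradings are homological, with $U[1]_i=U_{i-1}$. Dg-algebras are associative and unital, and $\simeq$ denotes a zig-zag of quasi-isomorphisms. Pushouts, fibers, tensor products and mapping spaces are derived. Dg-algebras over a field form a left proper model category \cite{BCL}, so a pushout along a semi-free extension may be computed strictly.
\sk

For a pointed connected space $X$, we write $\CC(X):=C_\ast(\Omega X)$ for the dg-algebra of chains on its based loop space. If $X$ is aspherical, then $\CC(X)\simeq\bbK\pi_1(X)$. We shall use the following standard facts.
\begin{itemize}
\item[(F1)] The functor $\CC$ is left adjoint to $A\mapsto B\GL_1(A)$, where $\GL_1(A)$ is the space of homotopy units of $A$, see e.g.\ \cite{ABGHR}. In particular, $\CC$ preserves pushouts of pointed connected spaces. There is a natural equivalence $\CC(X\times S^1)\simeq\CC(X)[h^{\pm1}]$, with $h$ a central variable of degree $0$.

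\item[(F2)] The derived localization of $A$ at $s\in H_0(A)$ is $A[s^{-1}]:=A\sqcup_{\bbK[s]}\bbK[s^{\pm1}]$. For every dg-algebra $C$, the space $\Map(A[s^{-1}],C)$ is the union of those components of $\Map(A,C)$ on which $s$ becomes invertible in $H_0(C)$. If $s$ is central in $H_\ast(A)$, then $H_\ast(A[s^{-1}])=H_\ast(A)[s^{-1}]$. See \cite{BCL}.

\item[(F3)] Bimodules over $A=\CC(X)$ correspond to local systems of complexes on $X\times X$, see e.g.\ \cite[Section 5]{BD}. If $U^\ad$ denotes the restriction of a bimodule $U$ to the diagonal, then
\[
\RHom_{A^e}(A,U)\simeq C^\ast(X;U^\ad)\quad,\qquad A\otimes_{A^e}U\simeq C_\ast(X;U^\ad)\quad,
\]
naturally in $X$ and $U$. The local system $A^\ad$ consists of the chains on the fibers of the free loop fibration $\LL X\to X$, so that $\HH_\ast(A)\cong H_\ast(\LL X)$.

\item[(F4)] This isomorphism extends to an isomorphism between Connes' exact sequence
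\[
\cdots\longrightarrow\HC_{i-1}(A)\stackrel{B}{\longrightarrow}\HH_i(A)\longrightarrow\HC_i(A)\longrightarrow\cdots
\]
and the Gysin sequence of the rotation action on $\LL X$, with $\HC_i(A)\cong H_i^{S^1}(\LL X)$. See \cite{Goo}.
\end{itemize}

\subsection{\label{subsec:ginzburg}Derived zero loci and Ginzburg dg-algebras}
The tensor algebra functor $T_R$ is left adjoint to the forgetful functor from dg-algebras under $R$ to $R$-bimodules. It allows us to impose a bimodule of relations.
\begin{defi}\label{def:zero}
The \textit{derived zero locus} of a bimodule morphism $\theta:V\to R$ is the pushout
\begin{equation}
R\langle V,\theta\rangle\,:=\,R\sqcup_{T_R(V)}R
\end{equation}
of the two morphisms $T_R(V)\to R$ induced by $0$ and by $\theta$.
\end{defi}
Up to equivalence, this depends only on the isomorphism class of $\theta:V\to R$ in the derived category of bimodules, and it is invariant under quasi-isomorphisms of $R$. If $V$ is semi-free, one resolves the first morphism by the tensor algebra on the cone of $\mathrm{id}_V$. This gives the model $T_R(V[1])$ with differential $\dd(sv)=\theta(v)-s\,\dd v$.
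\sk

Fix an integer $d\geq 3$. Let $R=\bbK\langle x_1,\dots,x_N\rangle$ be a free graded algebra with $0\leq |x_i|\leq d-2$. We write $R_\cyc=R/[R,R]$, and we denote by $D:R\to\Omega^1R$ the universal derivation. The bimodule $\Omega^1R$ is free on the $Dx_i$, and its dual is the bimodule $\DDer(R)$ of double derivations. The shifted noncommutative cotangent bundle
\begin{equation}
\overline{R}\,:=\,T_R\big(\DDer(R)[d-2]\big)\,=\,\bbK\langle x_i,x_i^\ast\rangle\quad,\qquad |x_i^\ast|=d-2-|x_i|\quad,
\end{equation}
carries a Liouville form $\lambda$ and the bisymplectic form $D\lambda$. Its moment map $\Delta=\sum_i\pm[x_i,x_i^\ast]$ is the distinguished double derivation $r\mapsto r\otimes1-1\otimes r$. Each $W\in\overline{R}_\cyc$ has a Hamiltonian derivation $\{W,-\}$, which up to Koszul signs sends each generator to the cyclic derivative of $W$ by the dual generator. We refer to \cite{CBEG,Gin,VdB} for this calculus.
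\begin{defi}\label{def:ginzburg}
A \textit{Ginzburg dg-algebra} of dimension $d$ is a dg-algebra of the form $\overline{R}\langle t\rangle$, with $|t|=d-1$, such that $\dd t=\Delta$ and $\dd\vert_{\overline{R}}=\{W,-\}$ for a \textit{potential} $W\in\overline{R}_\cyc$ of degree $d-3$.
\end{defi}
An ordinary algebra which is quasi-isomorphic to a Ginzburg dg-algebra is a superpotential algebra in the sense of \cite[Section 4]{Dav}, see also \cite[Section 2.1]{Mis}. Davison's definition is more permissive, since it allows other smooth connected bisymplectic algebras in place of the free algebra $\overline{R}$.
\sk

Suppose now that $R$ carries a differential which makes it semi-free. The diagonal bimodule has the finite resolution $\mathrm{cone}(\Omega^1R\to R\otimes R)$. Its dual $R^!:=\RHom_{R^e}(R,R^e)$ therefore satisfies
\begin{equation}\label{eqn:perfect}
\RHom_{R^e}(R^!,U)\,\simeq\,R\otimes_{R^e}U
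\end{equation}
for all bimodules $U$. In particular, classes in $\HH_{d-2}(R)$ are morphisms $R^![d-2]\to R$ in the derived category. Their derived zero loci are the deformed Calabi-Yau completions of Keller. The next statement is essentially contained in \cite[Section 6]{Kel}. We include the argument in the form that we need.
\begin{propo}\label{prop:keller}
Let $R$ be an augmented semi-free dg-algebra with finitely many generators, all of degree between $0$ and $d-2$. If $\theta\in\HH_{d-2}(R)$ lies in the image of $B$, then $R\langle R^![d-2],\theta\rangle$ is quasi-isomorphic to a Ginzburg dg-algebra of dimension $d$. Its potential is
\begin{equation}\label{eqn:kellerW}
W\,=\,w+\sum_i\pm\, x_i^\ast\,\dd x_i\quad,
\end{equation}
where $w\in R_\cyc$ is any cycle which represents a preimage of $\theta$.
\end{propo}
\begin{proof}
The finite resolution above computes $\HH_\ast(R)$ by the complex $\mathrm{cone}\big(\Omega^1R/[R,\Omega^1R]\to R\big)$. In characteristic $0$, the reduced cyclic homology of a semi-free dg-algebra is the homology of $R_\cyc/\bbK$, and $B$ is induced by $D$, see \cite{FT,BKR}. The augmentation splits off $\bbK$ from $R_\cyc$ and $\HC_\ast(\bbK)$ from $\HC_\ast(R)$, and $B$ vanishes on $\HC_\ast(\bbK)$. Hence $\theta$ is represented by $Dw$ for a cycle $w\in R_\cyc$ of degree $d-3$.

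Dualizing the resolution presents $R^![d-1]$ as the free bimodule on the $x_i^\ast$ and $t$. Its differential sends $t$ to $\Delta$, and it acts on the $x_i^\ast$ by the natural extension of $\dd$ from $R$ to $\overline{R}$. The model described after Definition \ref{def:zero} is thus $\overline{R}\langle t\rangle$, with $\dd t=\Delta$ and with a differential on $\overline{R}$ which is the sum of two derivations. The first is the natural extension of $\dd$. It preserves $\lambda$, so by Cartan's formula it is Hamiltonian for $\pm\iota_{\dd}\lambda=\sum_i\pm x_i^\ast\,\dd x_i$. The second vanishes on $R$ and contracts each $x_i^\ast$ with $Dw$, so it is the Hamiltonian derivation of $\pm w$. This last sign is irrelevant, because $R\langle V,\theta\rangle\cong R\langle V,-\theta\rangle$.
\end{proof}

\subsection{\label{subsec:openbook}Circle actions and open books}
Let $P$ be a compact connected oriented smooth $(d-1)$-manifold whose boundary $Y=\partial P$ is non-empty and carries a smooth action of $S^1\subset\bbC$. The action is not required to extend to $P$. We define the closed oriented $d$-manifold
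\begin{equation}\label{eqn:openbook}
M(P)\,:=\,(P\times S^1)\,\cup\,(Y\times D^2)
\end{equation}
by gluing $(y,z)\in\partial P\times S^1$ to $(z\cdot y,z)\in Y\times\partial D^2$. This is an open book with page $P$. Such decompositions of circle bundles are familiar in contact topology, see e.g.\ \cite{CDK}.
\begin{defi}\label{def:admissible}
A smooth circle action on a closed manifold $M$ is called \textit{admissible} if it has no fixed points and there is a smooth function $\phi:M\to\bbC$ which has $0$ as a regular value and satisfies $\phi(z\cdot p)=z\,\phi(p)$, for all $z\in S^1$ and $p\in M$.
\end{defi}
\begin{lem}\label{lem:openbook}
Every free circle action on a closed manifold is admissible. Every closed connected oriented manifold of dimension $d\geq3$ with an admissible action is of the form $M(P)$, for an action on $\partial P$ without fixed points.
\end{lem}
\begin{proof}
For a free action, the equivariant functions $\phi$ are the sections of a complex line bundle over $M/S^1$. A section which is transverse to the zero section has the required property.

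Now let the action be admissible. We may assume that $Y:=\phi^{-1}(0)$ is non-empty. Indeed, otherwise $M\cong X\times S^1$ with $\dim X\geq2$, and we can multiply $\phi$ by a function $X\to\bbC$ which attains $0$ as a regular value. After rescaling, $\phi$ is a submersion over a neighborhood of the unit disk $D^2$. Lifting the radial lines horizontally with respect to an invariant metric gives a diffeomorphism $\phi^{-1}(D^2)\cong Y\times D^2$ under which $\phi$ is the projection and the action is diagonal.

By equivariance, $\phi/|\phi|$ is a submersion on $M\setminus Y$. Hence $P:=\phi^{-1}([1,\infty))$ is a compact manifold with boundary $Y\times\{1\}$, and the action identifies $P\times S^1$ with $\{|\phi|\geq1\}$. This identification sends $(y,z)\in\partial P\times S^1$ to $(z\cdot y,z)$, as in \eqref{eqn:openbook}. Finally, $P$ is oriented because $M$ is, and it is connected because $Y$ has codimension $2$ in $M$.
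\end{proof}


\section{\label{sec:holonomy}Covariantly constant holonomies}
In this section we express $\CC(M(P))$ as a derived zero locus over $\CC(P)$. Let $Y_1,\dots,Y_m$ be the components of $Y=\partial P$. We choose base points in $P$ and in each $Y_j$, as well as paths between them. This gives morphisms
\begin{equation}
S_j:=\CC(Y_j)\,\longrightarrow\,R:=\CC(P)\quad.
\end{equation}
The action map $Y_j\times S^1\to Y_j$ induces a morphism $a_j:S_j[h^{\pm1}]\to S_j$ of dg-algebras under $S_j$. Its restriction to $S_j[h]=T_{S_j}(S_j)$ amounts to a bimodule morphism $E_j:S_j\to S_j$. We call $E_j$ the \textit{holonomy} at $Y_j$. On $H_0(S_j)=\bbK\pi_1(Y_j)$ it is the multiplication by the class of an orbit.
\sk

The bimodule $L:=\bigoplus_{j=1}^m R\otimes_{S_j}R$ comes with two morphisms
\begin{equation}
\mu,\,E\,:\,L\,\longrightarrow\,R\quad,
\end{equation}
where $\mu$ is the multiplication and $E$ is adjoint to the composites of the $E_j$ with $S_j\to R$. A factorization of $E$ through $\mu$ is a central element of $R$ which restricts to all the boundary holonomies. The obstruction to such a factorization is the morphism
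\begin{equation}\label{eqn:theta}
\theta\,:\,V:=\mathrm{fib}(\mu)\,\longrightarrow\,L\,\stackrel{E}{\longrightarrow}\,R\quad.
\end{equation}
\begin{propo}\label{prop:gluing}
There is an equivalence of dg-algebras $\CC(M(P))\simeq R\langle V,\theta\rangle$.
\end{propo}
\begin{proof}
Contracting $D^2$ in \eqref{eqn:openbook} shows that $M(P)$ is obtained from $P\times S^1$ by $m$ successive homotopy pushouts along the action maps $Y_j\times S^1\to Y_j$. By (F1), we have for every dg-algebra $C$ that
\begin{equation}\label{eqn:maps}
\Map\big(\CC(M(P)),C\big)\,\simeq\,\Map\big(R[h^{\pm1}],C\big)\times_{\prod_j\Map(S_j[h^{\pm1}],C)}\prod_j\Map(S_j,C)\quad.
\end{equation}
We claim that $h^{\pm1}$ may be replaced by $h$ in this formula. By (F2), the replacement only adds those components on which $h$ is not invertible in $H_0(C)$. They do not contribute to the fiber product, since $m\geq1$ and each $a_j(h)$ is invertible in $H_0(S_j)$. Thus $\CC(M(P))$ is obtained from $R[h]=T_R(R)$ by pushouts along the morphisms $a_j:T_{S_j}(S_j)\to S_j$.

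The morphism $T_{S_j}(S_j)\to T_R(R)$ factors through
\[
R\sqcup_{S_j}T_{S_j}(S_j)\,\simeq\, T_R\big(R\otimes_{S_j}R\big)\quad.
\]
Since $a_j$ is a morphism under $S_j$, its pushout to this dg-algebra is the morphism $T_R(R\otimes_{S_j}R)\to R$ given by the $j$-th component of $E$. Taking all $j$ together, we find
\[
\CC(M(P))\,\simeq\,T_R(R)\sqcup_{T_R(L)}R\quad,
\]
where the two structure morphisms are $T_R(\mu)$ and the one induced by $E$. The left adjoint $T_R$ turns the cofiber sequence $V\to L\to R$ into a pushout $T_R(R)\simeq R\sqcup_{T_R(V)}T_R(L)$, in which $T_R(V)\to R$ is induced by $0$. Pasting the two pushouts gives $R\langle V,\theta\rangle$.
\end{proof}


\section{\label{sec:surface}Derived critical locus of the Wilson action on a surface}
In this section we take $d=3$. We compute \eqref{eqn:theta} on a lattice and recognize it as the variation of a Wilson action.

\subsection{\label{subsec:model}Description of the model}
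Let $P$ be a compact connected oriented surface with $m\geq1$ boundary circles which is not a disk. It is the thickening of a ribbon graph with one vertex and $N\geq1$ oriented edges $x_1,\dots,x_N$. Capping off the boundary gives a closed surface $\Sigma$ on which this graph is a lattice with $m$ faces. The group $F=\pi_1(P)$ is free on the edges. The oriented boundaries of the faces are non-trivial words $q_1,\dots,q_m\in F$, in which each of the letters $x_i$ and $x_i^{-1}$ occurs exactly once in total.
\sk

Choose non-zero integers $n_1,\dots,n_m$ and let the circle act on $Y_j$ in such a way that an orbit represents $q_j^{n_j}$. Then $M=M(P)$ has the fundamental group
\begin{equation}
\pi_1(M)\,=\,\big\langle x_1,\dots,x_N,h~\big\vert~h\text{ central},~q_1^{n_1}=\dots=q_m^{n_m}=h\big\rangle\quad.
\end{equation}
It is the Seifert manifold over $\Sigma$ with unnormalized invariants $(|n_j|,-\mathrm{sgn}\,n_j)$ and Euler number $\sum_j1/n_j$. A face of weight $\pm1$ changes the Euler number by $\pm1$ without creating an exceptional fiber. We thus obtain every oriented Seifert manifold over an oriented base whose invariants $(\alpha,\beta)$ satisfy $\beta\equiv\pm1\bmod\alpha$, and in particular every principal circle bundle over $\Sigma$.
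\sk

We define the \textit{Wilson action} with weights $n_j$ by
\begin{equation}\label{eqn:wilson}
W\,:=\,\sum_{j=1}^m\frac{1}{n_j}\,q_j^{n_j}\,\in\,(\bbK F)_\cyc\quad.
\end{equation}
Given an edge $x_i$, write the face words in which it occurs as $q_j=u\,x_i\,v$ and $q_l=u'\,x_i^{-1}\,v'$, where $j=l$ is allowed. The holonomies of these two faces, transported to the source of the edge, are
\begin{equation}
E_i^+\,:=\,(x_i\,v\,u)^{n_j}\quad,\qquad E_i^-\,:=\,(v'\,u'\,x_i^{-1})^{n_l}\quad.
\end{equation}
Modulo commutators one has $DW=\sum_iDx_i\,x_i^{-1}\,(E_i^+-E_i^-)$. The \textit{noncommutative derived critical locus} of $W$ is the dg-algebra $\Gamma_W:=\bbK F\langle\xi_1,\dots,\xi_N,\xi\rangle$ with $|\xi_i|=1$, $|\xi|=2$ and
\begin{equation}\label{eqn:dcrit}
\dd\xi_i\,=\,E_i^+-E_i^-\quad,\qquad \dd\xi\,=\,\sum_{i=1}^N\big(\xi_i-x_i^{-1}\,\xi_i\,x_i\big)\quad.
\end{equation}
For weights $n_j=1$ these are, up to conventions, the formulas of \cite[Section 3.2]{BFS}, with our lattice in place of $\bbZ^2$ and with noncommuting variables in place of matrices. The substitution $\xi_i=x_i\,x_i^\ast$ and $\xi=t$ turns them into $\dd x_i^\ast=\partial W/\partial x_i$ and $\dd t=\sum_i[x_i,x_i^\ast]$. In other words,
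\begin{equation}\label{eqn:dcritzero}
\Gamma_W\,\simeq\,\bbK F\big\langle(\bbK F)^![1],\,B(W)\big\rangle\quad.
\end{equation}
To remove the inverses, we introduce further variables $y_i$ and $z_i$. Let $w$ be obtained from the words in \eqref{eqn:wilson} by replacing each letter $x_i^{-1}$ with $x_iy_i$, and set
\begin{equation}\label{eqn:polynomial}
\widetilde{W}\,:=\,w+\sum_{i=1}^Nz_i\,(x_iy_ix_i-1)\,\in\,\bbK\langle x_i,y_i,z_i\rangle_\cyc\quad.
\end{equation}

\subsection{\label{subsec:dual}Computation on the dual lattice}
In \cite{BFS} the Euler-Lagrange equations are analyzed in an axial gauge, where parallel transport is trivial in one lattice direction. Our substitute is the universal cover of the lattice. This is a tree, so every holonomy can be transported to the base vertex along a unique path.
\begin{theo}\label{theo:surface}
There is an equivalence $\CC(M)\simeq\Gamma_W$, and both sides are quasi-isomorphic to the $3$-dimensional Ginzburg dg-algebra of the potential \eqref{eqn:polynomial}. If $M$ is aspherical, these dg-algebras have homology only in degree $0$ and
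\[
\bbK\pi_1(M)\,\cong\,\bbK F/(\partial W)\,\cong\,\bbK\langle x_i,y_i,z_i\rangle/(\partial\widetilde{W})\quad.
\]
\end{theo}
\begin{proof}
We apply Proposition \ref{prop:gluing} with $R=\bbK F$ and $S_j=\bbK[q_j^{\pm1}]$. Since $R$ is free over each $S_j$, the bimodule $L$ is concentrated in degree $0$, and $E(a\otimes b)=a\,q_j^{n_j}\,b$ on its $j$-th summand. The map $\mu$ is surjective, so $V=\ker\mu$.

The universal cover $\widetilde{P}$ is a thickening of the Cayley tree of $F$. Its boundary components are lines, indexed by the cosets $g\langle q_j\rangle$. Collapsing each of these lines to a point does not change the homotopy type, so it yields a contractible space. The dual lattice is a cell structure on this space. It has one vertex for each boundary line, one edge for each edge of the tree, and one $2$-cell for each vertex of the tree. Its augmented chain complex is an exact sequence of $F$-modules
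\begin{equation}\label{eqn:cells}
0\longrightarrow\bbK F\,c\longrightarrow\bigoplus_{i=1}^N\bbK F\,e_i\longrightarrow\bigoplus_{j=1}^m\bbK\big[F/\langle q_j\rangle\big]\longrightarrow\bbK\longrightarrow0\quad,
\end{equation}
where $c$ is dual to the vertex $1$ and $e_i$ is dual to the edge from $1$ to $x_i$. In the notation of Subsection \ref{subsec:model}, and with suitable orientations, the boundary maps are
\begin{equation}\label{eqn:boundaries}
\partial c\,=\,\sum_{i=1}^N\big(e_i-x_i^{-1}e_i\big)\quad,\qquad
\partial e_i\,=\,u^{-1}\langle q_j\rangle-x_i\,u'^{-1}\langle q_l\rangle\quad.
\end{equation}

Consider the exact functor $U\mapsto U\otimes R$ from $F$-modules to $R$-bimodules, where $F$ acts diagonally on the left and $R$ acts on the second factor on the right. It sends free modules to free bimodules and $\bbK$ to $R$. It sends $\bbK[F/\langle q_j\rangle]$ to $R\otimes_{S_j}R$, via $g\langle q_j\rangle\otimes b\mapsto g\otimes g^{-1}b$, and the augmentation to $\mu$. Hence \eqref{eqn:cells} gives a free resolution of $V$ with generators $\xi_i=e_i\otimes1$ and $\xi=c\otimes1$.

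We have $x_i^{-1}e_i\otimes1=x_i^{-1}\,\xi_i\,x_i$, so the first formula in \eqref{eqn:boundaries} gives the second formula in \eqref{eqn:dcrit}. Furthermore, $E$ sends $g\langle q_j\rangle\otimes1$ to $g\,q_j^{n_j}g^{-1}$, so
\[
\theta(\xi_i)\,=\,u^{-1}\,q_j^{n_j}\,u-x_i\,u'^{-1}\,q_l^{n_l}\,u'\,x_i^{-1}\,=\,E_i^+-E_i^-\quad.
\]
After shifting degrees and changing the sign of $\xi$, the model for $R\langle V,\theta\rangle$ is therefore $\Gamma_W$. This proves the first claim.

By Lemma \ref{lem:free}, the dg-algebra $\bbK\langle x_i,y_i,\rho_i\rangle$ with $\dd\rho_i=x_iy_ix_i-1$ maps quasi-isomorphically onto $\bbK F$, and this map sends $w$ to $W$. The second claim now follows from \eqref{eqn:dcritzero} and Proposition \ref{prop:keller}, because \eqref{eqn:kellerW} becomes \eqref{eqn:polynomial} for $z_i=\pm\rho_i^\ast$. The last claim follows by taking homology.
\end{proof}

\begin{ex}
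Take the torus with a single square face of weight $1$. Then $W$ is the commutator $q=x\,y\,x^{-1}y^{-1}$, and the two relations in \eqref{eqn:dcrit} are $q-y^{-1}q\,y$ and $x^{-1}q\,x-q$. They define the group algebra of the integral Heisenberg group, and Theorem \ref{theo:surface} shows that $\Gamma_W$ is a resolution of this algebra. More generally, the usual Wilson action on a lattice with $m$ faces describes the circle bundle of Euler number $m$. The number of faces, which is invisible on the rectangles considered in \cite{BFS}, thus becomes a topological invariant on a closed surface.
\end{ex}

\begin{cor}\label{cor:stack}
For every $r\geq1$, the derived stack of rank $r$ local systems on $M$ is equivalent to the derived critical locus of $\mathrm{Tr}\,W:[\GL_r^N/\GL_r]\to\mathbb{A}^1$.
\end{cor}
\begin{proof}
Let $C$ be a connective commutative dg-algebra. By (F1) and Theorem \ref{theo:surface}, the space of pointed maps $M\to B\GL_r(C)$ is $\Map(\Gamma_W,\mathrm{Mat}_r(C))$, compatibly with conjugation. Since $\Gamma_W$ is a semi-free extension of $\bbK F$, this functor is represented by the commutative dg-algebra obtained by replacing the generators in \eqref{eqn:dcrit} with generic $r\times r$-matrices, invertible in the case of the $x_i$. Identify $\mathfrak{gl}_r$ with its dual through the trace pairing. Then the matrices $\xi_i$ generate the Koszul complex of $\dd_{\mathrm{dR}}\mathrm{Tr}\,W$ on $\GL_r^N$, and $\dd\xi$ is the moment map of the conjugation action. By \cite{BSS}, the quotient of this derived affine scheme by $\GL_r$ is the derived critical locus.
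\end{proof}


\section{\label{sec:general}Superpotentials in arbitrary dimension}
We return to a page $P$ of any dimension $d-1\geq2$ and to the notation of Section \ref{sec:holonomy}. The proof of Theorem \ref{theo:surface} had two ingredients: The dual lattice identified $V$ with a shift of $R^!$, and $\theta$ turned out to be the differential of an action. We establish both in general. They are expressed in terms of the orbit map
\begin{equation}
o\,:\,Y\,\longrightarrow\,\LL P\quad,\qquad o(y)(z)\,=\,z\cdot y\quad.
\end{equation}
The first assertion of the next lemma is a form of the relative Calabi-Yau property of a manifold with boundary \cite{BD}.
\begin{lem}\label{lem:duality}
There is an equivalence $V\simeq R^![d-2]$ under which $\theta$ corresponds to the class
\[
\pm\, o_\ast[Y]\,\in\, H_{d-2}(\LL P)\,\cong\,\HH_{d-2}(R)\quad.
\]
\end{lem}
\begin{proof}
Let $U$ be an $R$-bimodule. By adjunction and (F3), we have
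\[
\RHom_{R^e}(L,U)\,\simeq\,\bigoplus_{j}\RHom_{S_j^e}(S_j,U)\,\simeq\,C^\ast(Y;U^\ad)\quad,
\]
and $\mu$ induces the restriction $C^\ast(P;U^\ad)\to C^\ast(Y;U^\ad)$. It follows that
\begin{equation}\label{eqn:duality}
\RHom_{R^e}(V,U)\,\simeq\,C^\ast(P,Y;U^\ad)[1]\,\simeq\,C_\ast(P;U^\ad)[2-d]\,\simeq\,\RHom_{R^e}\big(R^![d-2],U\big)\quad.
\end{equation}
The second step is Poincar\'e-Lefschetz duality, given by the cap product with $[P,Y]$. The third uses (F3) and \eqref{eqn:perfect}, which applies by Lemma \ref{lem:model}. All steps are natural in $U$, so the Yoneda lemma gives $V\simeq R^![d-2]$.

Now take $U=R$. The morphism $E$ is a class in $H^0(Y;R^\ad)$, and $\theta$ is its image under the connecting map to $H^1(P,Y;R^\ad)$. Up to sign, duality intertwines this connecting map with the map $H_{d-2}(Y;R^\ad)\to H_{d-2}(P;R^\ad)$ induced by the inclusion. So \eqref{eqn:duality} sends $\theta$ to the image of $\pm E\cap[Y]$.

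A section of $\LL P\to P$ over $Y$ defines a class in $H^0(Y;R^\ad)$, and the cap product with this class is the map which the section induces on homology. It remains to see that $E$ is the class of the section $o$. The bimodule morphism $S_j\to S_j[h^{\pm1}]$, $s\mapsto s\,h$, is the class of the section of $\LL(Y_j\times S^1)$ over $Y_j\times\{1\}$ which assigns to $y$ the loop $z\mapsto(y,z)$. By definition, the $j$-th component of $E$ is its image under the composite $Y_j\times S^1\to Y_j\to P$ of the action and the inclusion. This composite sends the loop $z\mapsto(y,z)$ to $o(y)$, so the claim follows from the naturality in (F3).
\end{proof}

\begin{lem}\label{lem:exact}
If the action on $Y$ has no fixed points, then $o_\ast[Y]$ lies in the image of Connes' operator $B:\HC_{d-3}(R)\to\HH_{d-2}(R)$.
\end{lem}
\begin{proof}
By (F4), we have to show that $o_\ast[Y]$ maps to zero in $H^{S^1}_{d-2}(\LL P)$. The map $o$ is equivariant for the rotation of loops, so this image comes from $H^{S^1}_{d-2}(Y)$. All stabilizers are finite and $\bbK$ has characteristic $0$, hence $H^{S^1}_{d-2}(Y)\cong H_{d-2}(Y/S^1)$. This group vanishes because $Y/S^1$ is an orbifold of dimension $d-3$.
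\end{proof}

The Gysin sequence of $Y$ provides a preferred preimage, namely the image in $H_{d-3}^{S^1}(\LL P)$ of the orbifold fundamental class of $Y/S^1$. For a circle bundle, $Y/S^1$ is a submanifold of the base which is dual to the Euler class, and this preimage is the integral over that submanifold of the Wilson loops along its meridians. For $d=3$ the integral is the sum \eqref{eqn:wilson}, in which $1/|n_j|$ is the volume of a point with stabilizer of order $|n_j|$.

\begin{theo}\label{theo:main}
Let $M$ be a closed connected oriented smooth manifold of dimension $d\geq3$ which is the total space of a principal circle bundle or, more generally, carries an admissible circle action. Then $\CC(M)$ is quasi-isomorphic to a Ginzburg dg-algebra of dimension $d$. In particular, if $M$ is aspherical, then $\bbK\pi_1(M)$ is a superpotential algebra.
\end{theo}
\begin{proof}
By Lemma \ref{lem:openbook}, we have $M\cong M(P)$ for an action on $Y=\partial P$ without fixed points. Being compact and connected with non-empty boundary, $P$ is homotopy equivalent to a finite CW-complex of dimension $\leq d-2$. By Lemma \ref{lem:model}, we may therefore take for $R\simeq\CC(P)$ an augmented semi-free dg-algebra with finitely many generators, whose degrees lie between $0$ and $\max(1,d-3)\leq d-2$. Proposition \ref{prop:gluing} and Lemma \ref{lem:duality} give
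\[
\CC(M)\,\simeq\,R\big\langle R^![d-2],\,o_\ast[Y]\big\rangle\quad.
\]
By Lemma \ref{lem:exact}, the right-hand side satisfies the hypotheses of Proposition \ref{prop:keller}.
\end{proof}

A smooth circle bundle with orientable total space is principal precisely when its base is orientable. This condition cannot be dropped from Theorem \ref{theo:main}. In dimension $3$ one can decide all cases.
\begin{cor}\label{cor:sharp}
Let $M$ be a closed orientable aspherical $3$-manifold which is a circle bundle over a possibly non-orientable surface $\Sigma$. Then $\bbK\pi_1(M)$ is a superpotential algebra if and only if $\pi_1(M)$ has non-trivial center. This happens exactly when $\Sigma$ is orientable, or when $\Sigma$ is the Klein bottle and the Euler number is zero.
\end{cor}
\begin{proof}
Put $\pi=\pi_1(M)$. If $\bbK\pi$ is a superpotential algebra, then it has a non-scalar central unit \cite[Sections 4 and 6]{Dav}. This unit and its inverse are supported on the subgroup of elements with finitely many conjugates. Since $\pi$ is torsion-free, that subgroup is torsion-free Abelian \cite[Chapter 4]{Pas}, so the units of its group algebra are scalar multiples of group elements. Hence $\pi$ has non-trivial center.

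For orientable $\Sigma$, Theorem \ref{theo:surface} applies. The bundle of Euler number zero over the Klein bottle is the mapping torus of $-\mathrm{id}$ on the $2$-torus. It is Seifert fibered over the sphere with four exceptional fibers of order $2$, so Theorem \ref{theo:surface} applies with the weights $(2,2,-2,-2)$.

It remains to show that the center is trivial in all other cases. Since $\Sigma$ is then non-orientable, the fiber $h$ is conjugate to $h^{-1}$, so no non-trivial power of $h$ is central. If $\chi(\Sigma)<0$, then $\pi/\langle h\rangle=\pi_1(\Sigma)$ has trivial center, and we are done. If $\Sigma$ is the Klein bottle and the Euler number is non-zero, then $\pi$ has a Heisenberg subgroup of index $2$ whose center is $\langle h\rangle$. The square of a central element of $\pi$ is therefore a central power of $h$, hence trivial. As $\pi$ is torsion-free, the element itself is trivial.
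\end{proof}

\begin{rem}\label{rem:seifert}
The congruence $\beta\equiv\pm1\bmod\alpha$ is the exact limit of our construction in dimension $3$. A function $\phi$ as in Definition \ref{def:admissible} has to vanish on every exceptional fiber, and its differential identifies the slice representation of the stabilizer $\bbZ/\alpha\subset S^1$ with the standard representation on $\bbC$. This forces the congruence. It holds automatically for $\alpha\in\{2,3,4,6\}$, hence over all oriented Euclidean orbifolds, and it holds for the unit tangent bundles of all closed oriented $2$-orbifolds. The first type of exceptional fiber which is not covered is $(5,2)$. We do not know whether $\bbK\pi_1(M)$ is a superpotential algebra for every closed oriented aspherical Seifert manifold over an oriented base.
\end{rem}


\appendix

\section{\label{app:models}Finite models for Theorems \ref{theo:surface} and \ref{theo:main}}
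This appendix supplies the semi-free models used above. They are a variant of the Adams-Hilton construction \cite{AH}. The one point that needs care is to make the edge variables invertible without introducing generators of degree $2$, which Proposition \ref{prop:keller} does not allow for $d=3$.
\begin{lem}\label{lem:free}
Let $F$ be the free group on $x_1,\dots,x_N$ and let $A=\bbK\langle x_i,y_i,\rho_i\rangle$, with $|x_i|=|y_i|=0$, $|\rho_i|=1$ and $\dd\rho_i=x_iy_ix_i-1$. The morphism $A\to\bbK F$ given by $x_i\mapsto x_i$, $y_i\mapsto x_i^{-2}$ and $\rho_i\mapsto0$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
In $H_0(A)$, the element $x_i$ has the left inverse $x_iy_i$ and the right inverse $y_ix_i$. By (F2), $A$ is therefore equivalent to its derived localization at $x_1,\dots,x_N$. Since $A$ is a semi-free extension of $\bbK\langle x_1,\dots,x_N\rangle$, this localization is the strict pushout $\bbK F\langle y_i,\rho_i\rangle$. There we can replace the free generators $y_i$ by $y_i'=x_iy_ix_i-1$. We obtain a free extension of $\bbK F$ by the contractible pairs $\dd\rho_i=y_i'$, so the morphism to $\bbK F$ which sends $\rho_i$ and $y_i'$ to $0$ is a quasi-isomorphism.
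\end{proof}

\begin{lem}\label{lem:model}
Let $X$ be a finite connected CW-complex of dimension $\leq s$. Then $\CC(X)$ is quasi-isomorphic to an augmented semi-free dg-algebra with finitely many generators, all of degree between $0$ and $\max(1,s-1)$.
\end{lem}
\begin{proof}
After collapsing a maximal tree, the $1$-skeleton is a wedge of circles, for which Lemma \ref{lem:free} provides a model. We may assume that the attaching maps of the remaining cells are pointed. By (F1), attaching an $r$-cell amounts to a pushout along $\CC(S^{r-1})\to\bbK$.

For $r\geq3$, the dg-algebra $\CC(S^{r-1})$ is equivalent to the free algebra on one generator of degree $r-2$. The pushout thus adjoins one generator of degree $r-1$. For $r=2$, the morphism is $\bbK[u^{\pm1}]\to\bbK$, $u\mapsto1$. By (F2), the pushout does not change if we replace $\bbK[u^{\pm1}]$ by $\bbK[u]$. It thus adjoins one generator of degree $1$, whose differential represents $u-1$.

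The resulting dg-algebra is cofibrant, so the morphism $\CC(X)\to\bbK$ induced by the map to a point is represented by an augmentation.
\end{proof}


\end{document}
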